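\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ct}{\mathrm{ct}}

\title{An elementary proof of the unitarity theorem for rational Cherednik algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Etingof, Stoica and Griffeth which lists the unitary irreducible lowest weight representations of the rational Cherednik algebra of $S_n$. We show that unitarity is equivalent to a lower bound for the single operator $y_nx_n$ on certain spaces of antisymmetric vectors, and derive the whole classification from this criterion. The proof uses only the defining relations, linear algebra, and Young's description of the representations of $S_n$.
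\end{abstract}

\section{Introduction}

A lowest weight representation usually comes with a canonical Hermitian form, and it is natural to ask when this form is positive. For rational Cherednik algebras the question is due to Cherednik. In type A, the irreducible lowest weight representations $L_c(\tau)$ depend on a partition $\tau$ of $n$ and a parameter $c$, and one asks for the set $U(\tau)$ of real $c$ at which the form is positive definite. The answer was found by Etingof and Stoica, whose proof was completed by Griffeth (\cite{ES}, Theorem 5.5 and the appendix). If $\tau$ is not a single row or column, then $U(\tau)$ is a closed interval together with finitely many reciprocals of integers. The precise statement is Theorem \ref{main} below.

The proof in \cite{ES} has three parts, each with its own method. Unitarity on the interval is obtained from the KZ functor \cite{GGOR} and a theorem of Dipper and James on Specht modules over Hecke algebras \cite{DJ}. The gaps between the isolated points are excluded by a study of singular vectors. Unitarity at the isolated points, which is the hardest part, uses Cherednik's intertwining operators \cite{Ch} and Suzuki's classification of diagonalizable modules in terms of periodic tableaux \cite{Su}. Later Griffeth \cite{Gr2} recovered the theorem from his solution of the problem for $G(r,1,n)$. That proof also goes through the classification of diagonalizable modules, and builds bases of vector-valued Jack polynomials in them. The interval alone can also be obtained from norm formulas for these polynomials \cite{Gr1,Du}.

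In this paper all three parts are deduced from one criterion. Let $c>0$, and scale the generators so that $[y_i,x_j]=s_{ij}$ for $i\ne j$. Let $A_t\subset L_c(\tau)$ consist of the vectors which are antisymmetric in the indices $1,\dots,t$ and are killed by $y_1,\dots,y_t$. We prove that
\begin{center}
$L_c(\tau)$ is unitary if and only if, for each $0\le t<n$,\\
all eigenvalues of $y_nx_n$ on $A_t$ are at least $t$.
\end{center}
The criterion is proved by orthogonalizing one variable at a time, and it is checked by induction on the degree. We need no Hecke algebras, Jack polynomials or periodic tableaux, and no commuting family of operators has to be diagonalized. On the other hand, unlike \cite{Su,Gr2}, we do not get a basis or a character formula for $L_c(\tau)$.

Several ideas come from earlier work. The operators in Lemma \ref{spec} are conjugates of the Cherednik--Dunkl elements (see \cite{DO}). Their eigenvalues are known (\cite{Gr1}, Theorem 5.1), and we only supply a quick derivation of the part we need. The idea that integrality of these eigenvalues accounts for the isolated points is taken from Griffeth's appendix to \cite{ES}. The proof of Proposition \ref{nec} follows the idea of \cite{ES}, Lemma 5.7, which is to move the boxes of the last column of $\tau$ one by one to the first column. We carry out each move by an explicit formula modeled on Cherednik's intertwiners. Finally, proving positivity by induction on the degree is classical in Lie theory; see \cite{Kac}, Theorem 11.7.

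Section 2 fixes the notation and states the standard facts that we use. Section 3 establishes the criterion. In Section 4 we apply it to find $U(\tau)$.

\section{Preliminaries}

\subsection{The symmetric group}

We use the same letter for a partition, its Young diagram, and the corresponding irreducible representation. The transpose of $\nu$ is $\nu^*$. A box $b$ in row $i$ and column $j$ has content $\ct(b)=j-i$, and $\ct(\nu)$ is the sum of the contents of the boxes of $\nu$. Let $s_{ij}$ denote the transpositions, and put
$$
J_i=\sum_{k<i}s_{ki},\qquad \Omega_i=J_1+\dots+J_i .
$$
A vector is \emph{antisymmetric} in a set of indices if each transposition of two of these indices multiplies it by $-1$. We need two classical facts (see e.g. \cite{OV}).

\begin{itemize}
\item[(S1)] ${\rm Ind}_{S_{i-1}}^{S_i}\nu$ is the direct sum of the diagrams obtained by adding one box to $\nu$. Hence, by Frobenius reciprocity, for $t\le|\nu|$ the representation $\nu$ contains a nonzero vector antisymmetric in $1,\dots,t$ if and only if it has at least $t$ rows.

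\item[(S2)] The representation $\nu$ has a basis $v_T$ indexed by the standard tableaux of shape $\nu$, such that $J_iv_T=\ct(b)v_T$, where $b$ is the box of $T$ containing $i$. If $i$ and $i+1$ lie in one column of $T$, then $s_{i,i+1}v_T=-v_T$. The central element $\Omega_{|\nu|}$ acts on $\nu$ by $\ct(\nu)$.
\end{itemize}

\subsection{The rational Cherednik algebra and the contravariant form}

Let $n\ge2$ and $c\in\mathbb R$. The algebra $H_c=H_c(S_n,\CC^n)$ of \cite{EG} is generated by $S_n$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. The remaining relations are $gx_ig^{-1}=x_{g(i)}$ and $gy_ig^{-1}=y_{g(i)}$ for $g\in S_n$, and
$$
[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{k\ne i}s_{ik}.
$$
For a partition $\tau$ of $n$, the Verma module $M_c(\tau)=\CC[x_1,\dots,x_n]\otimes\tau$ is induced from $\tau$, on which the $y_i$ act by zero. An invariant inner product on $\tau$ extends uniquely to an $S_n$-invariant Hermitian form $(\,,)$ on $M_c(\tau)$ for which $y_i$ is adjoint to $x_i$. The quotient by the kernel of this form is the irreducible module $L=L_c(\tau)$.

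The polynomial degree gives an orthogonal decomposition $L=\bigoplus_{d\ge0}L_d$ into finite dimensional nondegenerate subspaces, with $L_0=\tau$ and $L_{d+1}=\sum_ix_iL_d$. We put $L_{-1}=0$. A vector of $L_d$, $d>0$, which is killed by all the $y_i$ is orthogonal to $L_d$. Therefore
\begin{equation}\label{lower}
\text{if } d>0 \text{ and } 0\ne v\in L_d, \text{ then } y_iv\ne0 \text{ for some } i.
\end{equation}

\subsection{The unitarity locus}

\begin{definition}
We call $L_c(\tau)$ \emph{unitary} if its form is positive definite, and write $U(\tau)$ for the set of $c\in\mathbb R$ for which this holds.
\end{definition}

At $c=0$ we have $y_i=\partial/\partial x_i$, and the form is the product of the usual inner products on polynomials and on $\tau$. Also, there is an isomorphism $H_c\to H_{-c}$ which fixes $x_i,y_i$ and sends $s_{ij}$ to $-s_{ij}$. So
\begin{equation}\label{sym}
0\in U(\tau),\qquad U(\tau^*)=-U(\tau).
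\end{equation}
Thus it is enough to treat $c>0$, which we assume from now on. Put $\kappa=1/c$. We replace $y_i$ by $\kappa y_i$ and multiply the form on $L_d$ by $\kappa^d$. Positivity is unaffected, $y_i$ is still adjoint to $x_i$, and the relations become
\begin{equation}\label{rel}
[y_i,x_j]=s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=\kappa-\sum_{k\ne i}s_{ik}.
\end{equation}

\section{A criterion for unitarity}

\subsection{The operators $Z_j$}

Let $Z_j=y_jx_j$. This operator is selfadjoint, preserves the degree, and commutes with the permutations fixing $j$. By (\ref{rel}), for $k\ne j$ we have
\begin{equation}\label{shift}
y_kZ_j=(Z_j+s_{jk})y_k,\qquad Z_jx_k=x_k(Z_j+s_{jk}).
\end{equation}

\begin{lemma}\label{spec}
For $I\subset\{1,\dots,n-1\}$, every eigenvalue of $Z^I:=Z_n+\sum_{i\in I}s_{in}$ on $L$ has the form $a\kappa-\ct(b)$, where $a$ is a positive integer and $b$ is a box of $\tau$. In particular, this is true of $Z_n=Z^\emptyset$.
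\end{lemma}

\begin{proof}
Let $K=\{1,\dots,n-1\}\setminus I$. By (\ref{rel}),
\begin{equation}\label{ZI}
Z^I=x_ny_n+\kappa-\sum_{k\in K}s_{kn},\qquad
y_nZ^I=(Z_n+\kappa)y_n-\sum_{k\in K}s_{kn}y_k .
\end{equation}
Let $Z^Iv=\alpha v$ with $0\ne v\in L_d$. We use induction on $d$, for all $I$ at once. The case $d=0$ follows from (\ref{ZI}) and (S2), since $\sum_{k\in K}s_{kn}$ is conjugate to $J_{|K|+1}$.

Let $d>0$. If $y_kv\ne0$ for some $k\in K$, then by (\ref{shift}) this is an eigenvector of $Z^{I\cup\{k\}}$ with eigenvalue $\alpha$. If there is no such $k$, but $y_nv\ne0$, then by (\ref{ZI}) the vector $y_nv$ is an eigenvector of $Z_n$ with eigenvalue $\alpha-\kappa$. In the remaining case $y_nv=0$, and by (\ref{lower}) we have $y_iv\ne0$ for some $i\in I$. The first formula in (\ref{ZI}) then gives $Z^Iy_iv=y_iZ^Iv=\alpha y_iv$. In each case the induction hypothesis applies.
\end{proof}

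\subsection{The spaces $A_t$}

For $0\le t<n$, let $A_t$ be the space of $v\in L$ which are antisymmetric in $1,\dots,t$ and satisfy $y_1v=\dots=y_tv=0$. Thus $A_0=L$. The space $A_t$ is graded, and for $j,k>t$ it is preserved by $y_j$, by $s_{jk}$, and, in view of (\ref{shift}), by $Z_j$. In particular, the operators $Z_j$ with $j>t$ are conjugate to each other on $A_t\cap L_d$.

If $A_t\ne0$, then repeated use of (\ref{lower}) shows that $A_t\cap L_0\ne0$. So by (S1),
\begin{equation}\label{rows}
A_t=0 \text{ unless $\tau$ has at least $t$ rows.}
\end{equation}

\begin{lemma}\label{calc}
Let $v\in A_t$, $j>t$, and $R=\sum_{i\le t}s_{ij}$. Then:

(i) $y_kx_jv=s_{kj}v$ and $y_kRx_jv=s_{kj}(Z_j-t+1)v$ for $k\le t$;

(ii) $y_jRx_jv=tv$;

(iii) the vector $z=(1-R)x_jv$ satisfies $(z,z)=(t+1)\,((Z_j-t)v,v)$.
\end{lemma}

\begin{proof}
(i) The first formula follows from (\ref{rel}) and $y_kv=0$. For the second, we have $y_ks_{kj}x_jv=s_{kj}Z_jv$, while for each of the $t-1$ other indices $i\le t$,
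$$
y_ks_{ij}x_jv=s_{ij}s_{kj}v=s_{kj}s_{ik}v=-s_{kj}v.
$$

(ii) By (i), $y_js_{ij}x_jv=s_{ij}y_ix_jv=v$ for each $i\le t$.

(iii) Let $P$ be the selfadjoint idempotent which antisymmetrizes in $1,\dots,t,j$. As $x_jv$ is already antisymmetric in $1,\dots,t$, we have $z=(t+1)Px_jv$. So $(z,z)=(t+1)(z,x_jv)=(t+1)(y_jz,v)$, and $y_jz=(Z_j-t)v$ by (ii).
\end{proof}

\subsection{The criterion}

The eigenvalues of $Z_n$ are real by Lemma \ref{spec}. Consider the condition
\begin{itemize}
\item[$(C_d)$] for each $0\le t<n$, all eigenvalues of $Z_n$ on $A_t\cap L_d$ are at least $t$.
\end{itemize}

\begin{proposition}\label{step}
If the form is positive definite on $L_d$ and $(C_d)$ holds, then the form is positive definite on $L_{d+1}$.
\end{proposition}

\begin{proof}
Call a subspace \emph{nonnegative} if the form is positive semidefinite on it. Put $X_i=x_1L_d+\dots+x_iL_d$, with $X_0=0$. We show by induction on $i$ that $X_i$ is nonnegative. This suffices, because $X_n=L_{d+1}$ is nondegenerate.

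Fix $1\le i\le n$. For $j\le i$ let
$$
F_j=\{v\in L_d:\ y_kv=0 \text{ for all } k\le i,\ k\ne j\},
$$
and let $V=x_1F_1+\dots+x_iF_i$. If $v\in F_j$, then $y_kx_jv=s_{kj}v\in F_k$ for $k\le i$, $k\ne j$, and $y_jx_jv=Z_jv\in F_j$ by (\ref{shift}). Hence
\begin{equation}\label{yV}
y_kV\subset F_k\qquad(k\le i).
\end{equation}

\emph{Step 1: $V$ is nonnegative.}
Let $\mathcal F$ be the external orthogonal direct sum of $F_1,\dots,F_i$; it is positive definite. An element $g\in S_i$ maps $F_j$ onto $F_{g(j)}$, and this makes $\mathcal F$ into the representation ${\rm Ind}_{S_{i-1}}^{S_i}F_i$. Define a surjection $\pi:\mathcal F\to V$ and, using (\ref{yV}), an operator $G$ on $\mathcal F$ by
$$
\pi(v_1,\dots,v_i)=\sum_{j\le i}x_jv_j,\qquad Gf=(y_1\pi f,\dots,y_i\pi f).
$$
Then $G$ commutes with $S_i$, and $(\pi f,\pi f')=(Gf,f')$. So $G$ is selfadjoint, and we must show that it has no negative eigenvalues.

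The selfadjoint operator $Z_i$ on $F_i$ commutes with $S_{i-1}$. So $F_i$ is a direct sum of irreducible $S_{i-1}$-modules on each of which $Z_i$ is a scalar. Let $\nu$ be one of them, $\alpha$ the scalar, and $t\le i-1$ the number of rows of $\nu$. By (S1), $\nu$ contains a nonzero vector antisymmetric in $1,\dots,t$. This vector lies in $A_t$, so $(C_d)$ gives $\alpha\ge t$.

For $v\in\nu$, viewed in the $i$-th summand of $\mathcal F$, we have
$$
Gv=(s_{1i}v,\dots,s_{i-1,i}v,\alpha v)=(\alpha+J_i)v=(\alpha+\Omega_i-\ct(\nu))v,
$$
where $J_i$ and $\Omega_i$ act in $\mathcal F$. Both $G$ and $\Omega_i$ commute with $S_i$, so $G=\alpha+\Omega_i-\ct(\nu)$ on the whole summand ${\rm Ind}_{S_{i-1}}^{S_i}\nu$ of $\mathcal F$. By (S1) and (S2), its eigenvalues there are $\alpha+\ct(b)$, where $b$ is a box that can be added to $\nu$. Since $\ct(b)\ge-t$, they are nonnegative.

\emph{Step 2: $X_i$ is nonnegative.}
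The orthogonal complement of $\sum_{k<i}x_kL_{d-1}$ in the positive definite space $L_d$ is $F_i$. So $L_d=F_i+\sum_{k<i}x_kL_{d-1}$. Multiplying by $x_i$, we get $x_iL_d\subset V+X_{i-1}$, and therefore $X_i=X_{i-1}+V$.

Let $V'=\sum_{k<i}x_kF_k\subset V\cap X_{i-1}$, and let $V''$ be the space of vectors of $V$ orthogonal to $V'$. Since $V$ is nonnegative, $V=V'+V''$, as one sees by passing to the quotient of $V$ by the kernel of its form. If $u\in V''$ and $k<i$, then $x_ky_ku\in V'$ by (\ref{yV}). So $(y_ku,y_ku)=(u,x_ky_ku)=0$, and $y_ku=0$. Thus $V''$ is orthogonal to all of $X_{i-1}$. We conclude that $X_i=X_{i-1}+V''$ is a sum of two mutually orthogonal nonnegative subspaces.
\end{proof}

\begin{corollary}\label{crit}
$L$ is unitary if and only if $(C_d)$ holds for all $d\ge0$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{calc}(iii) with $j=n$. Sufficiency follows from Proposition \ref{step}, as $L_0$ is positive definite.
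\end{proof}

\section{The classification}

\subsection{The main theorem}

Suppose that $\tau$ has $r$ rows and $p$ columns, and that its last column has $m$ boxes, so that $m$ is the multiplicity of the largest part. Put
$$
\ell=\ell(\tau)=p+r-1,\qquad N=N(\tau)=\ell-m+1=p+r-m .
$$
Thus $\ell$ is the largest hook length, and $\ell(\tau^*)=\ell(\tau)$.

\begin{theorem}[Etingof, Stoica, Griffeth]\label{main}
If $\tau\ne(n),(1^n)$, then
$$
U(\tau)=\Big[-\frac1\ell,\frac1\ell\Big]\ \cup\
\Big\{\frac1k:\ N(\tau)\le k<\ell\Big\}\ \cup\
\Big\{-\frac1k:\ N(\tau^*)\le k<\ell\Big\},
$$
where $k$ runs over integers.
\end{theorem}

By (\ref{sym}), it is enough to prove the following for $\tau\ne(1^n)$ and $\kappa>0$: the module $L$ is unitary if and only if $\kappa\ge\ell$ or $\kappa$ is an integer with $\kappa\ge N$. This is the content of Propositions \ref{cont}, \ref{disc} and \ref{nec}.

\subsection{The interval}

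\begin{proposition}\label{cont}
If $\kappa\ge\ell$, then $L$ is unitary.
\end{proposition}

\begin{proof}
By Lemma \ref{spec}, every eigenvalue of $Z_n$ is at least $\kappa-(p-1)\ge r$. By (\ref{rows}), $A_t=0$ for $t>r$. So Corollary \ref{crit} applies.
\end{proof}

\subsection{The isolated points}

\begin{proposition}\label{disc}
If $\kappa$ is an integer and $\kappa\ge N$, then $L$ is unitary.
\end{proposition}

\begin{proof}
We show by induction on $d$ that $L_d$ is positive definite and $(C_d)$ holds. On $L_0$ we have $Z_n=\kappa-J_n$. In a standard tableau the entry $n$ occupies a removable box, and the content of such a box is at most $p-m$. So the eigenvalues of $Z_n$ on $L_0$ are at least $N-(p-m)=r$. Together with (\ref{rows}), this gives $(C_0)$.

Let $d>0$, and assume both assertions for $d-1$. Then $L_d$ is positive definite by Proposition \ref{step}. Suppose that $(C_d)$ fails, so that $Z_nv=\alpha v$ with $0\ne v\in A_t\cap L_d$ and $\alpha<t$. By Lemma \ref{spec}, $\alpha$ is an integer, so $\alpha\le t-1$.

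If $y_jv=0$ for all $j<n$, then by (\ref{lower}) and (\ref{ZI}), $y_nv$ is an eigenvector of $Z_n$ in $A_t\cap L_{d-1}$ with eigenvalue $\alpha-\kappa<t$. This contradicts $(C_{d-1})$. So $u=y_jv\ne0$ for some $j<n$. Necessarily $j>t$, and $u\in A_t\cap L_{d-1}$. By (\ref{shift}), $(Z_n+s_{jn})u=\alpha u$, whence
$$
((Z_n-t)u,u)+((1+s_{jn})u,u)=(\alpha-t+1)(u,u)\le0 .
$$
Both terms on the left are nonnegative, the first one by $(C_{d-1})$. So both vanish. The vanishing of the second means that $s_{jn}u=-u$. As $Z_j=s_{jn}Z_ns_{jn}$, the vanishing of the first then gives $((Z_j-t)u,u)=0$. By Lemma \ref{calc}(iii), the vector
$$
z=x_ju-\sum_{i\le t}x_is_{ij}u\in L_d
$$
has $(z,z)=0$, so $z=0$. But $y_iv=0$ for $i\le t$, and hence $(z,v)=(u,y_jv)=(u,u)>0$. This contradiction proves $(C_d)$.
\end{proof}

\subsection{The remaining values of the parameter}

\begin{proposition}\label{nec}
Let $\tau\ne(1^n)$. If $L$ is unitary and $\kappa$ is not one of the integers $k$ with $N\le k<\ell$, then $\kappa\ge\ell$.
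\end{proposition}

\begin{proof}
The first and last columns of $\tau$ are distinct, so $r+m\le n$. For $q=m,m-1,\dots,1$ we construct a nonzero homogeneous vector $v_q\in A_r$ which is antisymmetric in the last $q$ indices and satisfies
$$
Z_nv_q=(\kappa-p+q)v_q .
$$
Corollary \ref{crit}, applied to $v_1$, then gives $\kappa-p+1\ge r$, which is the claim.

Let $T$ be the standard tableau obtained by filling $\tau$ column by column. By (S2), we can take $v_m=v_T\in L_0$.

Suppose that $v=v_q$ has been constructed, where $2\le q\le m$, and put $\alpha=\kappa-p+q$. By Corollary \ref{crit}, $\alpha\ge r$. Equality would mean $\kappa=\ell+1-q$, which is excluded by the hypothesis. So $\alpha>r$. Let $j=n-q+1$. Then $r<j<n$ and $s_{jn}v=-v$, so $Z_jv=\alpha v$. Define
$$
v_{q-1}=(\alpha-r+1-R)\,x_jv,\qquad R=\sum_{i\le r}s_{ij}.
$$
This vector is antisymmetric in the first $r$ indices and in the last $q-1$ indices, since the corresponding permutations commute with $R$ and $x_j$. By Lemma \ref{calc}(i) it is killed by $y_1,\dots,y_r$, so it lies in $A_r$. It is nonzero, because by Lemma \ref{calc}(ii)
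$$
y_jv_{q-1}=\big((\alpha-r+1)\alpha-r\big)v=(\alpha-r)(\alpha+1)v\ne0 .
$$
Finally, $Z_n$ commutes with $R$, and $Z_nx_jv=x_j(Z_n+s_{jn})v=(\alpha-1)x_jv$ by (\ref{shift}). So $Z_nv_{q-1}=(\alpha-1)v_{q-1}$, as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The trivial and sign representations}

We finish with the two partitions left out of Theorem \ref{main} (cf. \cite{ES}, Corollary 4.2).

\begin{proposition}
$U((n))=(-\infty,1/n]$ and $U((1^n))=[-1/n,+\infty)$.
\end{proposition}

\begin{proof}
For $\tau=(n)$ we have $N=\ell=n$, so by Propositions \ref{cont} and \ref{nec} the positive part of $U(\tau)$ is $(0,1/n]$. By (\ref{sym}), it remains to show that for $\tau=(1^n)$ the module $L$ is unitary for every $\kappa>0$.

The relations (\ref{rel}) give $[\sum_ix_iy_i-\Omega_n,\,x_j]=\kappa x_j$. So $\sum_ix_iy_i$ acts on $L_d$ as $d\kappa+\Omega_n-\ct(\tau)$. Hence, for $v$ in the $\sigma$-isotypic component of $L_d$,
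$$
\big(d\kappa+\ct(\sigma)-\ct(\tau)\big)(v,v)=\sum_i(y_iv,y_iv).
$$
We have $\ct(\sigma)\ge-\binom n2=\ct(\tau)$, and distinct isotypic components are orthogonal. So positivity follows from (\ref{lower}) by induction on $d$.
\end{proof}

\end{document}
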